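\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Dilations of $\Gamma$-contractions by polarization]
{Dilations of $\Gamma$-contractions by polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ commute with a contraction $P$, and put $D=(I-P^*P)^{1/2}$.
Bhattacharyya, Pal and Shyam Roy proved that the symmetrized bidisc
$\Gamma$ is a spectral set for $(S,P)$ exactly when $S$ has spectral
radius at most $2$ and $S-S^*P=DAD$ for an operator $A$ of numerical
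radius at most $1$. From $A$ they built an explicit
$\Gamma$-isometric dilation, the only one on the minimal isometric
dilation space of $P$. We give a short, self-contained proof of all
of this. The operator $A$ comes from the polarization identity. A
single computation gives the relation $T=T^*V$ for the dilation
$(T,V)$, and this relation yields both commutativity and uniqueness.
No factorization theorem, holomorphic functional calculus or Wold
decomposition is used.
\end{abstract}

\maketitle

\section{Motivation}

A basic question about a spectral set is whether the inequality that
defines it is explained by a dilation. Agler and Young
\cite{AY1,AY2} showed that this is so for the symmetrized bidisc
$$\Gamma=\{(z_1+z_2,z_1z_2):|z_1|\le1,\ |z_2|\le1\}.$$
A commuting pair $(S,P)$ of bounded operators on a complex Hilbert
space $\HH$ is a \emph{$\Gamma$-contraction} if
$\|f(S,P)\|\le\sup_\Gamma|f|$ for every polynomial $f$. In that case
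$\|S\|\le2$ and $\|P\|\le1$. Whenever $\|P\|\le1$ we write
$$D=(I-P^*P)^{1/2},\qquad \DD=\overline{\Ran}\,D,\qquad
\Sigma=S-S^*P.$$
The spectral radius is denoted by $r$, and
$\omega(X)=\sup_{\|x\|\le1}|\ip{Xx}{x}|$ is the numerical radius.

Bhattacharyya, Pal and Shyam Roy \cite{BPS} made the dilation
explicit by solving the \emph{fundamental equation}
\begin{equation}\label{fund}
\Sigma=DAD,\qquad A\in\mathcal B(\DD).
\end{equation}
Their main result has three parts: the equation has a unique
solution, the solution gives an explicit and unique dilation, and
solvability characterizes $\Gamma$-contractions. These are Theorems
4.2, 4.3 and 4.4 of \cite{BPS}, and they carry the same numbers
below. We also reprove their second construction, for pure
$\Gamma$-contractions.

The proof in \cite{BPS} has four stages, and we replace the main
tool in each.
\begin{enumerate}
\item The basic inequality is obtained there from the Taylor
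functional calculus and the Oka--Weil theorem. Here it comes from a
geometric series (Proposition \ref{ineq}).
\item $\Gamma$-isometries are recognized there through the Wold
decomposition, the commutant of the shift and Stampfli's theorem on
hyponormal operators. Here the unitary extension is given by one
formula (Theorem \ref{iso}).
\item Equation \eqref{fund} is solved there with the operator
Fej\'er--Riesz theorem and Douglas's lemma. Here we polarize (Lemma
\ref{polar}).
\item Uniqueness is proved there by determining the block matrix of
an arbitrary dilation on the minimal space. Here it is read off from
two inner products (Theorem \ref{dil}).
\end{enumerate}
Beyond elementary Hilbert space theory, we use only the spectral
radius formula and the Gelfand representation of a commutative
$C^*$-algebra.

The subject has been revisited several times. Sarkar \cite{Sar}
derives a functional model from the Agler--Young dilation. Pal
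\cite{Pal} and Bhattacharyya and Sau \cite{BS} give explicit
$\Gamma$-unitary dilations in terms of the solution of \eqref{fund}.
Bhattacharyya, Shyam Roy and Yadav \cite{BSY} take fundamental
equations as a hypothesis and extend the dilation theorem to
noncommuting tuples, obtaining unitary extensions from a Wold
decomposition. For the tetrablock, Ball and Sau \cite{BaS} give a
direct proof that fundamental operators exist, and they construct
lifts in the Douglas model.

What this note contributes is the shorter route. The statements, the
formula for the dilation and the estimate of its spectral radius are
from \cite{BPS}. The test functions and the inequality in
Proposition \ref{ineq} are Agler and Young's. Three further devices
are classical. The estimate in Lemma \ref{polar} is the usual proof
of $\|X\|\le2\omega(X)$, applied to a seminorm as in the theory of
sectorial forms \cite[Chapter VI]{Kato}. Extending a commuting
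operator along with an isometry goes back to It\^o \cite{Ito}.
Identifying a minimal dilation by its inner products is Sz.-Nagy's
method \cite[Chapter I]{NF}.

We need one fact from \cite{AY2} about the distinguished boundary
$$b\Gamma=\{(z_1+z_2,z_1z_2):|z_1|=|z_2|=1\}.$$

\begin{lem}\label{bdry}
$(s,p)\in b\Gamma$ if and only if $|p|=1$, $s=\bar sp$ and
$|s|\le2$.
\end{lem}

\begin{proof}
Necessity is immediate. For sufficiency, choose $w$ with $w^2=p$.
Then $s\bar w=\bar sw$ is real and lies in $[-2,2]$, so it equals
$2\cos t$ for some real $t$. Take $z_1=we^{it}$ and $z_2=we^{-it}$.
\end{proof}

\section{Structure of $\Gamma$-contractions and $\Gamma$-isometries}

The joint spectrum of two commuting normal operators $R,U$ is the
set of points $(\chi(R),\chi(U))$, where $\chi$ runs over the
characters of the commutative unital $C^*$-algebra they generate.
For such a pair it coincides with the Taylor spectrum, which is the
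one used in \cite{BPS}.

\begin{defn}
A \emph{$\Gamma$-unitary} is a pair of commuting normal operators
whose joint spectrum lies in $b\Gamma$. A \emph{$\Gamma$-isometry}
is the restriction of a $\Gamma$-unitary to a common invariant
subspace.
\end{defn}

By the Gelfand representation a $\Gamma$-unitary is a
$\Gamma$-contraction. Hence so is a $\Gamma$-isometry.

\begin{prop}\label{ineq}
If $(S,P)$ is a $\Gamma$-contraction, then
\begin{equation}\label{key}
|\ip{\Sigma h}{h}|\le\|Dh\|^2\qquad(h\in\HH).
\end{equation}
\end{prop}

\begin{proof}
For $|a|,|b|<1$, the number $u=(1-a)^{-1}+(1-b)^{-1}$ has real part
greater than $1$, so $|u-2|\le|u|$. Clearing denominators gives
$|a+b-2ab|\le|2-a-b|$. Fix $|\alpha|<1$ and take $a=\alpha z_1$,
$b=\alpha z_2$. We find that
$$\frac{\alpha s-2\alpha^2p}{2-\alpha s}
=\frac{\alpha s-2\alpha^2p}{2}\sum_{n\ge0}
\Bigl(\frac{\alpha s}{2}\Bigr)^n$$
has modulus at most $1$ on $\Gamma$. The partial sums are
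polynomials. They converge uniformly on $\Gamma$, and they converge
in norm at $(S,P)$ because $\|S\|\le2$. Therefore
$(\alpha S-2\alpha^2P)(2-\alpha S)^{-1}$ is a contraction, that is,
$$\|(\alpha S-2\alpha^2P)h\|^2\le\|(2-\alpha S)h\|^2
\qquad(h\in\HH).$$
By continuity this also holds for $|\alpha|=1$. On expanding both
sides for such $\alpha$, the terms $\|Sh\|^2$ cancel and leave
$$\re\bigl(\alpha\ip{Sh}{h}-\alpha\ip{Ph}{Sh}\bigr)
\le\|h\|^2-\|Ph\|^2.$$
A suitable choice of $\alpha$ gives \eqref{key}.
\end{proof}

The next criterion is part of \cite[Theorem 2.14]{BPS}.

\begin{thm}\label{iso}
A commuting pair $(T,V)$ on $\KK$ is a $\Gamma$-isometry if and only
if $V$ is an isometry, $T=T^*V$ and $r(T)\le2$.
\end{thm}

\begin{proof}
The relation $T=T^*V$ says that
\begin{equation}\label{sym}
\ip{Tx}{y}=\ip{Vx}{Ty}\qquad(x,y\in\KK).
\end{equation}
By Lemma \ref{bdry} and the Gelfand representation, a
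$\Gamma$-unitary $(R,U)$ has $U$ unitary, $R=R^*U$ and $\|R\|\le2$.
Being an isometry, the identity \eqref{sym} and the norm bound all
pass to invariant subspaces. This proves necessity.

Conversely, let $U$ be a unitary extension of $V$, for instance
$\bigl(\begin{smallmatrix}V&I-VV^*\\0&V^*\end{smallmatrix}\bigr)$ on
$\KK\oplus\KK$. The subspaces $U^{-n}\KK$ increase with $n$. The
closure $\mathcal N$ of their union reduces $U$, and we restrict $U$
to $\mathcal N$. Define
$$R\,U^{-n}x=U^{-n}Tx\qquad(x\in\KK,\ n\ge0).$$
This is consistent, since $U^{-n}x=U^{-n-1}Vx$ and $TV=VT$. On each
$U^{-n}\KK$ the pair $(R,U)$ is a unitarily equivalent copy of
$(T,V)$. Hence $R$ extends to a bounded operator on $\mathcal N$
with
$$R|_\KK=T,\qquad \|R^k\|=\|T^k\|,\qquad RU=UR,\qquad R=R^*U,$$
the last by \eqref{sym}. Since $R^*=RU^{-1}$, the operators $R$ and
$U$ generate a commutative $C^*$-algebra. For each of its characters
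$\chi$, the point $(s,p)=(\chi(R),\chi(U))$ satisfies $|p|=1$,
$s=\bar sp$ and $|s|\le r(R)=r(T)\le2$. By Lemma \ref{bdry}, $(R,U)$
is a $\Gamma$-unitary.
\end{proof}

\section{$\Gamma$-isometries: an example}

Only one family of examples is needed, and it is due to Agler and
Young \cite{AY2}. Let $H^2(\EE)$ be the Hardy space of the disc with
values in a Hilbert space $\EE$. An operator on $\EE$ acts on
$H^2(\EE)$ coefficientwise, and $M_z$ is multiplication by $z$.

\begin{lem}\label{pencil}
If $A\in\mathcal B(\EE)$ and $\omega(A)\le1$, then $M=A+A^*M_z$ has
norm at most $2$, and $(M,M_z)$ is a $\Gamma$-isometry.
\end{lem}

\begin{proof}
For $|w|=1$ the operator $\bar wA+wA^*$ is self-adjoint, so
$$\|A+w^2A^*\|=\|\bar wA+wA^*\|=\omega(\bar wA+wA^*)\le2.$$
Parseval's identity gives $\|M\|\le2$. Also $M$ commutes with $M_z$
and $M^*M_z=A^*M_z+A=M$, so Theorem \ref{iso} applies.
\end{proof}

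\section{Dilation}

A $\Gamma$-isometry $(T,V)$ on $\KK\supseteq\HH$ is a
\emph{$\Gamma$-isometric dilation} of $(S,P)$ if $T^*|_\HH=S^*$ and
$V^*|_\HH=P^*$. Equivalently, with $Q$ the orthogonal projection
onto $\HH$,
\begin{equation}\label{lift}
QT=SQ,\qquad QV=PQ.
\end{equation}
The dilation is \emph{minimal} if the vectors $V^nh$, for $n\ge0$
and $h\in\HH$, span a dense subspace of $\KK$. In other words, $V$
is then a minimal isometric dilation of $P$.

We first solve the fundamental equation.

\begin{lem}\label{polar}
If \eqref{key} holds, then \eqref{fund} has exactly one solution
$A$, and $\omega(A)\le1$.
\end{lem}

\begin{proof}
By polarization and the parallelogram law,
$$|\ip{\Sigma h}{k}|\le\frac14\sum_{j=0}^3\|D(h+i^jk)\|^2
=\|Dh\|^2+\|Dk\|^2.$$
Replace $h,k$ by $th,k/t$ and take the infimum over $t>0$. This
gives $|\ip{\Sigma h}{k}|\le2\|Dh\|\,\|Dk\|$. Thus
$(Dh,Dk)\mapsto\ip{\Sigma h}{k}$ is a well-defined bounded
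sesquilinear form on the dense subspace $\Ran D$ of $\DD$. By the
Riesz representation theorem there is exactly one
$A\in\mathcal B(\DD)$ with $\ip{ADh}{Dk}=\ip{\Sigma h}{k}$ for all
$h,k$, which is \eqref{fund}. Now \eqref{key} reads
$|\ip{ADh}{Dh}|\le\|Dh\|^2$, so $\omega(A)\le1$.
\end{proof}

\begin{thm}\label{exist}
The fundamental equation of a $\Gamma$-contraction has a unique
solution $A$, and $\omega(A)\le1$.
\end{thm}

\begin{proof}
Combine Proposition \ref{ineq} with Lemma \ref{polar}.
\end{proof}

By Theorem \ref{exist}, every $\Gamma$-contraction satisfies the
hypotheses of the next theorem.

\begin{thm}\label{dil}
Let $SP=PS$, $\|P\|\le1$ and $r(S)\le2$, and let $A$ solve
\eqref{fund} with $\omega(A)\le1$. On $\KK_0=\HH\oplus H^2(\DD)$
define
$$T_A(h,f)=\bigl(Sh,\ A^*Dh+(A+zA^*)f\bigr),\qquad
V_0(h,f)=(Ph,\ Dh+zf).$$
\begin{enumerate}
\item $(T_A,V_0)$ is a minimal $\Gamma$-isometric dilation of
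$(S,P)$.
\item If $(T,V_0)$ is a $\Gamma$-isometric dilation of $(S,P)$ on
$\KK_0$, then $T=T_A$.
\item Every minimal $\Gamma$-isometric dilation of $(S,P)$ is
equivalent to $(T_A,V_0)$ by a unitary that fixes $\HH$ pointwise.
\end{enumerate}
\end{thm}

Writing $f=h_1+h_2z+\cdots$ turns these formulas into those of
\cite{BPS} on $\HH\oplus\ell^2(\DD)$.

\begin{proof}
\textbf{(1)} Abbreviate $T=T_A$ and $V=V_0$. Clearly $V$ is an
isometry and \eqref{lift} holds. Minimality follows from
$V^{n+1}(h,0)-V^n(Ph,0)=(0,z^nDh)$. By Theorem \ref{iso}, three
things remain to be checked.

\smallskip
(a) $T=T^*V$. Given $x=(h,f)$, put $g=Dh+zf$, so that $Vx=(Ph,g)$
and $Tx=(Sh,Af+A^*g)$. Constants are orthogonal to $zH^2(\DD)$, so
$\ip{Ag}{g}=\ip{ADh}{Dh}+\ip{Af}{f}$. Hence
\begin{align*}
\ip{Vx}{Tx}&=\ip{S^*Ph}{h}+\ip{Ag}{g}+\ip{A^*g}{f}\\
&=\ip{(S^*P+DAD)h}{h}+\ip{Af+A^*g}{f}=\ip{Tx}{x}
\end{align*}
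by \eqref{fund}. On a complex Hilbert space, an operator is
determined by its quadratic form.

\smallskip
(b) $TV=VT$. Put $X=TV-VT$. By \eqref{lift}, $QX=(SP-PS)Q=0$. By (a),
$V^*T=T^*$, and so $V^*X=T^*V-T=0$. The range of $X$ is therefore
orthogonal to both $\HH$ and $V\KK_0$. Minimality forces $X=0$.

\smallskip
(c) $r(T)\le2$. The operator $T$ is a lower triangular $2\times2$
block matrix with diagonal entries $S$ and $M=A+A^*M_z$. Here
$r(S)\le2$, and $\|M\|\le2$ by Lemma \ref{pencil}. For $|\lambda|>2$
both diagonal entries of $\lambda-T$ are invertible, and hence so is
$\lambda-T$.

\medskip
\textbf{(2)} and \textbf{(3)} Let $(T,V)$ be any minimal
$\Gamma$-isometric dilation, and let $h,k\in\HH$. For $m\ge n$,
commutativity and \eqref{lift} give
$$\ip{V^mh}{V^nk}=\ip{P^{m-n}h}{k},\qquad
\ip{TV^mh}{V^nk}=\ip{SP^{m-n}h}{k}.$$
For $m<n$, the identity \eqref{sym} reduces matters to the previous
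case:
$$\ip{TV^mh}{V^nk}=\ip{V^{m+1}h}{TV^nk}=\ip{h}{SP^{n-m-1}k}.$$
All the right-hand sides depend only on $(S,P)$. The first identity
shows that $V^nh\mapsto V_0^nh$ extends to a unitary $W$ which fixes
$\HH$ and satisfies $WV=V_0W$. The other two show that $WTW^*$ and
$T_A$ have the same matrix coefficients on the total set
$\{V_0^nh\}$, so they are equal. This is (3). If $V=V_0$, then
$W=I$, which is (2).
\end{proof}

The characterization of $\Gamma$-contractions follows at once.

\begin{thm}\label{char}
A commuting pair $(S,P)$ is a $\Gamma$-contraction if and only if
$\|P\|\le1$, $r(S)\le2$ and \eqref{fund} has a solution $A$ with
$\omega(A)\le1$.
\end{thm}

\begin{proof}
Necessity follows from Theorem \ref{exist}. Conversely, Theorem
\ref{dil} and \eqref{lift} give $f(S,P)=Qf(T_A,V_0)|_\HH$ for every
polynomial $f$, and the $\Gamma$-isometry $(T_A,V_0)$ is a
$\Gamma$-contraction.
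\end{proof}

The construction for pure $\Gamma$-contractions \cite[Theorem
4.6]{BPS} takes only a few more lines. Since $\Gamma$ is invariant
under complex conjugation, the adjoint of a $\Gamma$-contraction is
a $\Gamma$-contraction. Put $D_*=(I-PP^*)^{1/2}$ and
$\DD_*=\overline{\Ran}\,D_*$.

\begin{thm}\label{pure}
Let $(S,P)$ be a $\Gamma$-contraction with $P^{*n}\to0$ strongly,
and let $B\in\mathcal B(\DD_*)$ solve $S^*-SP^*=D_*BD_*$. Then
$$Jh=\sum_{n\ge0}z^nD_*P^{*n}h$$
embeds $\HH$ isometrically in $H^2(\DD_*)$. Under this embedding,
$(B^*+BM_z,M_z)$ is a $\Gamma$-isometric dilation of $(S,P)$.
\end{thm}

\begin{proof}
The pair is a $\Gamma$-isometry by Theorem \ref{exist} and Lemma
\ref{pencil}. The series $\sum\|D_*P^{*n}h\|^2$ telescopes to
$\|h\|^2$, so $J$ is an isometry, and clearly $M_z^*J=JP^*$.
Comparing constant terms in the second components of
$V_0T_A(h,0)=T_AV_0(h,0)$ gives $DS=AD+A^*DP$. For the pair
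$(S^*,P^*)$ this identity reads $D_*S^*=BD_*+B^*D_*P^*$. Therefore
$$(B^*+BM_z)^*Jh=\sum_{n\ge0}z^n(BD_*+B^*D_*P^*)P^{*n}h=JS^*h
\qquad(h\in\HH),$$
as required.
\end{proof}

Finally, let $(R,U)$ be the $\Gamma$-unitary extension of
$(T_A,V_0)$ given by Theorem \ref{iso}. For every polynomial $f$,
scalar or matrix valued, $f(S,P)$ is a compression of $f(R,U)$. The
argument thus also proves, without assuming it, the theorem of Agler
and Young that every $\Gamma$-contraction has a normal
$b\Gamma$-dilation.

\begin{thebibliography}{99}

\bibitem{AY1} J. Agler and N. J. Young, \emph{A commutant lifting
theorem for a domain in $\mathbb C^2$ and spectral interpolation},
J. Funct. Anal. \textbf{161} (1999), 452--477.

\bibitem{AY2} J. Agler and N. J. Young, \emph{A model theory for
$\Gamma$-contractions}, J. Operator Theory \textbf{49} (2003),
45--60.

\bibitem{BaS} J. A. Ball and H. Sau, \emph{Dilation theory and
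functional models for tetrablock contractions}, arXiv:2207.03229.

\bibitem{BPS} T. Bhattacharyya, S. Pal and S. Shyam Roy,
\emph{Dilations of $\Gamma$-contractions by solving operator
equations}, Adv. Math. \textbf{230} (2012), 577--606;
arXiv:1108.0774.

\bibitem{BS} T. Bhattacharyya and H. Sau, \emph{$\Gamma$-unitaries,
dilation and a natural example}, Publ. Res. Inst. Math. Sci.
\textbf{53} (2017), 261--285.

\bibitem{BSY} T. Bhattacharyya, S. Shyam Roy and T. Yadav, \emph{The
Agler--Young class}, arXiv:1712.00940.

\bibitem{Ito} T. It\^o, \emph{On the commutative family of subnormal
operators}, J. Fac. Sci. Hokkaido Univ. Ser. I \textbf{14} (1958),
1--15.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear
Operators}, second edition, Springer, Berlin, 1976.

\bibitem{Pal} S. Pal, \emph{From Stinespring dilation to Sz.-Nagy
dilation on the symmetrized bidisc and operator models}, New York J.
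Math. \textbf{20} (2014), 645--664.

\bibitem{Sar} J. Sarkar, \emph{Operator theory on symmetrized
bidisc}, arXiv:1207.1862.

\bibitem{NF} B. Sz.-Nagy, C. Foias, H. Bercovici and L. K\'erchy,
\emph{Harmonic Analysis of Operators on Hilbert Space}, second
edition, Springer, New York, 2010.

\end{thebibliography}

\end{document}
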